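\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\ph}{\varphi}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Id}{Id}

\title[The $\dot H^1$-metric on the line]
{Flatness and geodesic equation of the $\dot H^1$-metric on the line
from one quadratic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of a theorem of Bauer, Bruveris and
Michor: on the group of diffeomorphisms of the line with a shift at
$+\infty$, the right-invariant $\dot H^1$-metric is flat and has the
Hunter--Saxton equation as its geodesic equation. The inverse of the
square-root map is a polynomial of degree two. Its first derivative along a
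curve gives the metric and its second derivative gives the Hunter--Saxton
equation, so that no separate derivation of the geodesic equation is needed.
The compactly supported, rapidly decreasing and $W^{\infty,1}$ cases are
treated together, without any Lie theory.
\end{abstract}

\maketitle

\section{Introduction}

Since Arnold's work on ideal fluids \cite{Arnold}, many evolution equations
have been recognized as geodesic equations of right-invariant metrics. For the
periodic Hunter--Saxton (HS) equation \cite{HS} this is due to Khesin and
Misio{\l}ek \cite{KhM}. Lenells \cite{Lenells} then used the map
$\ph\mapsto\sqrt{\ph'}$ to identify the underlying manifold with a piece of a
sphere, and the construction was carried over to compact manifolds in
\cite{KLMP}.

We are concerned with the counterpart on the real line, found by Bauer,
Bruveris and Michor. Let $\A$ be $C_c^\infty(\R)$, $\mathcal S(\R)$ or
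$W^{\infty,1}(\R)$, and let $\Diff_{\A_1}(\R)$ consist of the diffeomorphisms
$\Id+f$ with $f'\in\A$ and $f(-\infty)=0$.

\begin{thm*}[\cite{BBM}]
With the right-invariant $\dot H^1$-metric, $\Diff_{\A_1}(\R)$ is isometric to
an open subset of $(\A,L^2)$, and hence flat. Its geodesic equation is the
non-periodic HS equation.
\end{thm*}

The proofs known to us treat the two assertions separately. In \cite{BBM} the
geodesic equation is obtained by extending Arnold's formalism on regular Lie
groups, computing the coadjoint action in a space of distributions, and
inverting the inertia operator. The isometry is a second theorem with its own
proof. These results are extended to ultradifferentiable classes in
\cite{KMR}. The shortest earlier treatment that we know is that of Bauer, Lu
and Maor \cite[Sects.~2.1--2.2]{BLM}, written for $\A=W^{\infty,1}(\R)$ and
the whole family of $\dot W^{1,r}$-metrics. For $r=2$ they compute the first
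variation of the energy $\iint\ph_{tx}^2/\ph_x\,dx\,dt$, rewrite the
Euler--Lagrange equation in Eulerian variables, and integrate it in $x$. The
isometry is again a further computation.

The purpose of this article is to show that the first of these two derivations
can be dropped. We differentiate
\[
\ph(x)=x+\int_{-\infty}^x\big(\ga+\tfrac14\ga^2\big)\,dy
\]
twice in time and make one substitution in an integral. Taken over the whole
line, the substitution is the isometry. Taken over a half-line, it produces
the nonlocal term of the HS equation. The only geometric input is that
geodesics of a constant metric are straight lines. There is no Euler--Lagrange
or Euler--Arnold computation on the group, no integration by parts in $x$, and
no use of the smoothness of composition or inversion. The remaining analytic
point, that the square-root map takes values in $\A$ and is smooth, is settled
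for all three spaces by the identity $\sqrt{1+g}-1=g/(1+\sqrt{1+g})$.

The ingredients are known, and our contribution is the shorter argument. The
square-root map is due to Lenells. Its normalization on the line, the
quadratic formula for its inverse, and the idea of using the module property
(A2) below are taken from \cite{BBM}. That the square root of the Jacobian
evolves linearly along solutions is the basis of the solution formulas in
\cite{Lenells,KLMP,BBM}. The half-line integral in \eqref{eq:subst} is the
Lagrangian cumulative energy used by Bressan, Holden and Raynaud \cite{BHR},
and the derivative of \eqref{eq:subst} corresponds to their relation
$y_\xi H_\xi=U_\xi^2$.

Sect.~\ref{sec:setting} fixes the definitions and Sect.~\ref{sec:main}
contains the proof. In Sect.~\ref{sec:cor} we deduce the two statements that
accompany the theorem in \cite[Sect.~4.2]{BBM}: the geodesic distance is
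positive, and the subgroup $\Diff_\A(\R)$ has no geodesic equation.

\section{Function Spaces and Diffeomorphisms of the Line}\label{sec:setting}

As in \cite{BBM}, smoothness is meant in the sense of \cite{KM}: a map is
smooth if it takes smooth curves to smooth curves. Bounded linear and bilinear
maps are smooth and are differentiated by the usual rules.

\subsection{The Spaces $\A$ and $\B$}
The space $W^{\infty,1}(\R)$ consists of the smooth functions whose
derivatives of all orders $k\ge0$ are integrable, and $\B$ of those whose
derivatives of all orders $k\geq0$ are bounded. We use three elementary facts.
\begin{enumerate}
\item[(A1)] $\A$ embeds continuously in $L^1$ and in $\B$, and its elements
vanish at $\pm\infty$.
\item[(A2)] Multiplication $\B\times\A\to\A$ is a bounded bilinear map.
\item[(B)] The smooth curves in $\B$ are the smooth functions $g(t,x)$ for
which each $\partial_t^j\partial_x^kg$ is bounded in $x$, locally uniformly
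in $t$.
\end{enumerate}
Property (A1) is clear for $C_c^\infty$ and $\mathcal S$. If $g,g'\in L^1$,
then $g$ has limits at $\pm\infty$, these are zero, and
$\|g\|_\infty\le\|g'\|_{L^1}$; this gives (A1) for $W^{\infty,1}$. Property
(A2) is the Leibniz rule. In (B) the condition is clearly necessary, and it is
sufficient by Taylor's formula in $t$; see also \cite{MM}.

For $c>0$ the set $\{g\in\A: g>-c\}$ is open. Indeed, by (A1) its elements
satisfy $\inf g>-c$, and the supremum norm is continuous on $\A$.

\subsection{The Manifold $\Diff_{\A_1}(\R)$}
Let $\A_1$ be the space of functions $x\mapsto\int_{-\infty}^xg\,dy$ with
$g\in\A$, topologized so that $f\mapsto f'$ is an isomorphism onto $\A$. Then
\[
\Diff_{\A_1}(\R)=\{\Id+f: f\in\A_1,\ f'>-1\}
\]
is an open subset of the affine space $\Id+\A_1$, and this is its manifold
structure. Its elements are increasing diffeomorphisms of $\R$, since $f$ is
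bounded. The right-invariant $\dot H^1$-metric is
\[
G_\ph(X\circ\ph,Y\circ\ph)=\int_\R X'Y'\,dx .
\]
A geodesic is a critical point of the energy
$\frac12\int_a^bG_\ph(\ph_t,\ph_t)\,dt$ among smooth curves with fixed
endpoints.

\subsection{The Flat Model}\label{flat}
We equip the open convex set
\[
\U=\{\ga\in\A:\ga>-2\}
\]
with the constant metric $\langle h,k\rangle_{L^2}=\int_\R hk\,dx$. The
ordinary directional derivative is metric and torsion-free, so it is the
Levi-Civita connection, and its curvature is zero. The derivative of the
energy along a variation field $k$ vanishing at the endpoints is
$-\int_a^b\langle\ga_{tt},k\rangle_{L^2}\,dt$. Taking
$k=(t-a)(b-t)\ga_{tt}$, we see that the geodesics are exactly the curves with
$\ga_{tt}=0$.

\section{The $\dot H^1$-Metric and the Hunter--Saxton Equation}\label{sec:main}

\begin{thm*}
The map
\begin{equation}\label{eq:Q}
Q:\U\to\Diff_{\A_1}(\R),\qquad
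Q(\ga)(x)=x+\int_{-\infty}^x\big(\ga+\tfrac14\ga^2\big)\,dy,
\end{equation}
is a diffeomorphism with inverse $R(\ph)=2(\sqrt{\ph'}-1)$, and
$Q^*G=\langle\cdot,\cdot\rangle_{L^2}$. In particular, $G$ has a Levi-Civita
connection and is flat. A smooth curve $\ph$ is a geodesic if and only if
$u=\ph_t\circ\ph^{-1}$ solves the HS equation
\begin{equation}\label{eq:HS}
\boxed{\quad u_t+uu_x=\frac12\int_{-\infty}^xu_x^2\,dz.\quad}
\end{equation}
\end{thm*}

\begin{proof}
\emph{The map $Q$ is a diffeomorphism.}
By (A1) and (A2), $Q$ is a smooth map into $\Id+\A_1$, and
$Q(\ga)'=(1+\ga/2)^2>0$. For a smooth curve $\ph=\Id+f$ in
$\Diff_{\A_1}(\R)$ write
\[
R(\ph)=\frac{2}{1+\sqrt{\ph_x}}\cdot f_x .
\]
By (A1), $\ph_x$ is a smooth curve in $\B$ with positive infimum at each time,
so locally in $t$ its values lie in a compact subset of $(0,\infty)$. By the
chain rule and (B), the first factor is therefore a smooth curve in $\B$. By
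(A2), $R(\ph)$ is a smooth curve in $\A$, and clearly $R(\ph)>-2$. Thus $R$ is
a smooth map into $\U$. It is inverse to $Q$, because both $\ph=Q(\ga)$ and
$\ga=R(\ph)$ are equivalent to $\sqrt{\ph'}=1+\ga/2$.

\emph{The metric and the geodesic equation.}
Let $\ph=Q(\ga)$ be any smooth curve, and define the smooth function $u(t,x)$
by $\ph_t=u\circ\ph$. Differentiating \eqref{eq:Q} once and twice in $t$ gives
\begin{align}
u\circ\ph&=\ph_t=\int_{-\infty}^x\sqrt{\ph_x}\,\ga_t\,dy,\label{eq:first}\\
(u_t+uu_x)\circ\ph&=\ph_{tt}
=\int_{-\infty}^x\sqrt{\ph_x}\,\ga_{tt}\,dy
+\frac12\int_{-\infty}^x\ga_t^2\,dy.\label{eq:second}
\end{align}
The $x$-derivative of \eqref{eq:first} says that
$\ga_t=(u_x\circ\ph)\sqrt{\ph_x}$. We square this and substitute
$z=\ph(t,y)$:
\begin{equation}\label{eq:subst}
\int_{-\infty}^x\ga_t^2\,dy=\int_{-\infty}^{\ph(t,x)}u_x^2\,dz .
\end{equation}
For $x\to\infty$ this reads $\|\ga_t\|_{L^2}^2=G_\ph(\ph_t,\ph_t)$, so $Q$ is
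an isometry. For finite $x$ it turns \eqref{eq:second} into
\begin{equation}\label{eq:key}
\Big(u_t+uu_x-\frac12\int_{-\infty}^{\,\cdot}u_x^2\,dz\Big)\circ\ph
=\int_{-\infty}^x\sqrt{\ph_x}\,\ga_{tt}\,dy .
\end{equation}
Hence \eqref{eq:HS} holds if and only if $\ga_{tt}=0$. By Sect.~\ref{flat}
this means that $\ga$ is a geodesic, or equivalently that $\ph$ is one.
\end{proof}

\subsection*{Remark}
The proof uses only (A1) and (A2), so it is valid for every convenient vector
space $\A$ with these properties. An example is $H^\infty\cap L^1$, where the
group is not a Lie group. That the square-root map remains available for such
groups was observed in \cite{KMR}.

\section{Geodesic Distance and the Subgroup $\Diff_\A(\R)$}\label{sec:cor}

The following results of \cite{BBM} are not needed for the theorem. We include
them to show that the shorter proof loses none of the accompanying
information.

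\subsection{Geodesics and Distance}
\begin{cor*}
The geodesic starting at $\Id$ with velocity $u_0\in\A_1$ is $Q(tu_0')$, and
it exists as long as $tu_0'>-2$. The geodesic distance is
\[
d(\ph_0,\ph_1)=2\big\|\sqrt{\ph_1'}-\sqrt{\ph_0'}\,\big\|_{L^2},
\]
which is positive for $\ph_0\ne\ph_1$.
\end{cor*}

\begin{proof}
At $\ph=\Id$ we have $\ga=0$ and $\ga_t=u_x$, which gives the first claim. A
curve in $\U$ is at least as long as the $L^2$-distance between its endpoints.
Since $\U$ is convex, the straight segment attains this bound.
\end{proof}

\subsection{The Subgroup $\Diff_\A(\R)$}
We have $\A\subset\A_1$, and we restrict $G$ to
$\Diff_\A(\R)=\{\Id+f:f\in\A,\ f'>-1\}$. Let $\nabla$ be the Levi-Civita
connection of the larger group. Since $Q$ is an isometry,
\eqref{eq:first} and \eqref{eq:second} give
\begin{equation}\label{eq:acc}
\nabla_t\ph_t=T_\ga Q.\ga_{tt}=\ph_{tt}-\frac12\int_{-\infty}^x\ga_t^2\,dy,
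\end{equation}
and the first variation of the energy in a direction $h$ is
$-\int_a^bG_\ph(\nabla_t\ph_t,h)\,dt$. Existence of the geodesic equation on
$\Diff_\A(\R)$, in the sense of \cite[Sect.~3.2]{BBM}, means that along every
curve in $\Diff_\A(\R)$ the integrand is represented by a tangent vector of
the subgroup. That is, at each time there is $k\in\A$ with
\begin{equation}\label{eq:rep}
G_\ph(k,h)=G_\ph(\nabla_t\ph_t,h)\qquad\text{for all }h\in\A .
\end{equation}

\begin{cor*}
On $\Diff_\A(\R)$ neither the geodesic equation nor the Levi-Civita connection
exists, and every critical point of the energy is a constant curve.
\end{cor*}

\begin{proof}
A Levi-Civita connection on the subgroup would provide a solution $k$ of
\eqref{eq:rep} by Koszul's formula, and along a critical curve $k=0$ is a
solution. So it suffices to show that \eqref{eq:rep} forces $\ph_t=0$.

Put $w=k-\nabla_t\ph_t\in\A_1$. Then
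$0=G_\ph(w,h)=\int_\R w'h'/\ph_x\,dx$ for all $h\in C_c^\infty(\R)$. Hence
$w'/\ph_x$ is constant. The constant is zero by (A1), so $w=0$. Since $k$ and
$\ph_{tt}$ lie in $\A$, letting $x\to\infty$ in \eqref{eq:acc} gives
$\|\ga_t\|_{L^2}=0$, and thus $\ph_t=0$.
\end{proof}

\end{document}
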